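# Correction to scaling on the critical line of the one-dimensional diffusive contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical annihilation rate $\alpha_c$ of the one-dimensional contact process at large hopping rate $D$. Series expansions and simulations suggested a crossover exponent $\phi\approx4$, whereas Konno proved that $1-\alpha_c$ has order $D^{-1/3}$, so that $\phi=3$. We determine the exponent and the sign of the next term. For a constant $A>0$, the difference $AD^{-1/3}-(1-\alpha_c)$ is positive and of order $D^{-2/3}$, up to a logarithmic factor in the lower bound. In particular, the apparent crossover exponent approaches 3 from above. The proof compares the process with interacting Wright–Fisher diffusions.

## 1. Introduction

Transitions into absorbing states are among the simplest critical phenomena out of equilibrium, but even in one dimension few of their properties are known exactly [1]. The standard example is the contact process (CP) [2]. If its particles also hop, at rate $D$, the critical point becomes a line $\alpha_c(D)$. This line ends at the mean-field point $\alpha=1$, $D=\infty$, and the crossover exponent is defined by $1/D\sim(1-\alpha_c)^\phi$.

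Jensen and Dickman [3] followed the line with series expansions at moderate $D$. Simulations by Fiore and de Oliveira [4] gave $\phi=4.03(3)$. Dantas, de Oliveira and Stilck [5] obtained $4.02\pm0.13$ from a two-variable series and $3.87\pm0.17$ from finite lattices. (These are the preprint values; according to [7], the published version gives $3\le\phi\le4$.)

On the rigorous side, Konno [6] proved bounds that force $\phi=3$. Messer and Hinrichsen [7] recovered this value by a one-loop calculation and by simulations. The leading amplitude was later obtained in dimensions $d\ge3$ [8], and the lower bound was improved in $d=2$ [9]. To our knowledge, Konno's order of magnitude is still the best published theorem in $d=1$.

Here we find the leading correction to this power law. It arises because exclusion reduces the noise at nonzero density, which favours survival. The main task is to show that this effect exceeds the errors of discretization, uniformly up to the critical point.

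Our tools are the dualities of Shiga and Uchiyama [10] and of Athreya and Swart [11]. We also adapt four familiar ideas: disjoint occurrence [12], the Li–Yau inequality [13], semigroup interpolation [14], and the comparison of local perturbations to obtain strict inequalities between critical points [15].

Section 2 defines the model, states the result and introduces an auxiliary diffusion. Section 3 derives local estimates for this diffusion, and section 4 analyses its critical values. Section 5 transfers the result to the CP, and section 6 concludes.

## 2. Definition of the model and main result

Each site of $\mathbb Z$ holds at most one particle. A particle is annihilated at rate $\alpha$. It creates a particle on each empty neighbour at rate $1/2$, and hops to each empty neighbour at rate $D$. The variable used in [5] is $D_{\rm eff}=D/(1+D)$. Let $\alpha_c(D)$ be the supremum of the values of $\alpha$ for which one particle has a positive probability of surviving forever.

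Konno's theorem [6], quoted in [9], states that with annihilation rate 1 and hopping rate $N\geq1$ the critical total creation rate satisfies $cN^{-1/3}\le\lambda_c(N)-1\le CN^{-1/3}$. Setting $\lambda=1/\alpha$ and $N=D/\alpha$ gives, for large $D$,
$$0<c_0\le D^{1/3}(1-\alpha_c)\le C_0.\tag{1}$$

**Theorem.** *There are constants $A,c,C>0$ such that, for all large $D$,*
$$\frac{c\,D^{-2/3}}{(\ln D)^{5/4}}\;\le\;AD^{-1/3}-\big(1-\alpha_c(D)\big)\;\le\;CD^{-2/3}.\tag{2}$$

The same bounds hold with $1-D_{\rm eff}$ in place of $1/D$. By (2), $D^{1/3}(1-\alpha_c)$ is strictly larger at $D'$ than at $D$ whenever $D$ is large and $D'\ge D(\ln D)^4$. The slope measured on a log-log plot between two such points therefore satisfies
$$\phi_{\rm app}=\frac{\ln(D'/D)}{\ln\left[(1-\alpha_c(D))/(1-\alpha_c(D'))\right]}>3.$$

### The auxiliary diffusion

Fix $\theta^*=C_0+1$. Our parameters are a small $q>0$ and
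$$q^2/8\le h\le q^2/2,\qquad 0\le\theta\le\theta^*,\qquad 0\le\gamma\le1.$$
We write $L=\ln(1/q)$. Constants $c,C>0$ may change from line to line. They never depend on these parameters, on time or on the configuration.

On $h\mathbb Z$ let $\langle f,f'\rangle=h\sum ff'$, and normalize convolutions in the same way. Let $\nabla f(x)=(f(x+h)-f(x))/h$, let $\Delta$ be the lattice Laplacian, and let $g_s$ be the kernel of $e^{s\Delta}$. We abbreviate
$$\bar f(x)=f(x)+f(x+h),\qquad \hat f=3f+h^2\Delta f,$$
so that $\hat f$ is the sum of $f$ over a site and its two neighbours.

The auxiliary field $v:h\mathbb Z\to[0,1/q]$ solves
$$dv=\big(\Delta v+\theta v-v^2+\gamma(1-qv)\big)dt+\sqrt{2\sigma/h}\;dW,\qquad \sigma=v(1-qv),\tag{3}$$
with independent Brownian motions at the sites. Its generator is $\mathcal A$ and its semigroup is $P_s$.

The dual process $B_t$ consists of random walks with generator $\Delta$. Each walk branches at rate $1/q$, dies at rate $1/q-\theta$ and receives a *mark* at rate $q\gamma$. Each pair on the same site merges at rate $2q/h$. With $H_B(v)=\prod_{x\in B}(1-qv(x))$, counted with multiplicity, the duality of [10, 11] reads
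$$P_tH_B(v)=E\big[H_{B_t}(v);\ \text{no mark up to time }t\big].\tag{4}$$
We also use Poissonization [11]. For $\gamma=0$, if $B_0$ is Poisson with intensity $hv_0/q$, then $B_t$ is Poisson with the random intensity $hv_t/q$.

For $\gamma>0$, letting $t\to\infty$ in (4) gives a unique stationary law. Under this law $EH_B$ is the probability that no descendant of $B$ is ever marked. Following one particle on each site until it jumps, dies or is marked, we get
$$EH_B\le(1-c_\gamma)^{\#\{\text{sites occupied by }B\}},\tag{5}$$
where $c_\gamma>0$ depends on the parameters.

We say that the model *dies out* if $B_t$, started from one particle, dies out almost surely. This is equivalent to $Ev(0)\to0$ in the stationary state as $\gamma\to0$. It holds at $\theta=0$ and is monotone in $\theta$. Define
$$\Theta(h,q)=\sup\{\theta\le\theta^*:\ \text{the model dies out}\}.$$
For both $B_t$ and the CP, the number of particles tends to infinity on survival, because extinction from a bounded number of particles has probability bounded below.

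## 3. Derivation of the local estimates

### Moments

A *mixture* is a nonnegative combination of the functions $H_B$, or a monotone limit of such combinations. Examples are $e^{-\langle f,v\rangle}$ with $f\ge0$ (take $B$ Poisson) and $\prod_{x\in S}(1-qv(x)/2)$ (keep each point of $S$ with probability $1/2$). By (4), $P_s$ preserves mixtures.

**Lemma 1.** *Let $v$ be stationary with $\gamma>0$, or the solution at a fixed time $t$ with $\gamma=0$ and $v_0\le1$. For every mixture $F$ and any sites $w_1,\dots,w_n$, not necessarily distinct,*
$$E[v(w_1)\cdots v(w_n)F]\le C_n\,E[v(w_1)\cdots v(w_{n-1})F].$$

*Proof.* It suffices to take $F=H_B$. Start the dual from $B$ and from one extra particle at each $w_i$. In the second case, stop at time $t$ and mark each particle then present with probability $qv_0$.

A merged particle descends from both parents, so the descendants of any set of initial particles form a copy of the dual. Say that a particle succeeds if it has a marked descendant. By inclusion–exclusion, $q^nE[v(w_1)\cdots v(w_n)H_B]$ is the probability that all of $B$ fails and every $w_i$ succeeds.

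The density of a genealogy is a product of single-line factors, a factor $2q/h$ per merger, and a factor $e^{-2q\tau/h}$ for each pair of lines spending time $\tau$ on a common site. We may therefore reveal the lines in any order, each new line merging into those already revealed at rate $2q/h$ per line.

Explore $B,w_1,\dots,w_{n-1}$ in turn, depth first, and leave an initial particle as soon as it is known to succeed. This ends almost surely. If $B$ fails and these $w_i$ succeed, the revealed lines consist of at most $n-1$ successful paths and of fully explored pieces that fail.

Now reveal the descendants of $w_n$. Until they merge into revealed lines, they are dominated by a branching random walk with mean size $e^{\theta s}$. Success requires one of three events.

- A descendant merges into a successful path before time 1. Since $g_s\le Cs^{-1/2}$, this has probability at most $Cn(q/h)\int_0^1hs^{-1/2}ds\le Cnq$.
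- A descendant is marked before time 1. This has probability at most $Cq$.
- The branching walk is alive at time 1. This has probability $\big(e^{-\theta}+q^{-1}\int_0^1e^{-\theta s}ds\big)^{-1}\le Cq$.

The conditional probability of success is thus at most $C_nq$. ∎

### Weighted averages

From now on $v$ is stationary with $\gamma>0$. We use two kinds of weight.

**Case I.** $F=\prod_{x\in S}(1-qv(x)/2)$ with $S$ finite.

**Case II.** $F=u(x)^j\exp(-(1+\eta)\langle Ku,v\rangle)$, with $j\in\{1,2\}$ and $0\le\eta\le0.1$. Here $u$ is an independent solution of (3) at a fixed time, with parameters $h_1$, $q_1\ge2q/3$ and $\gamma=0$, and with finitely supported $u_0\le1$. The function $Ku$ is a local average of $u$, specified in section 4.

Define
$$[\Phi]_s=E[\Phi\,P_sF],\qquad m_s(w)=[v(w)]_s,\qquad \psi_s(w)=-h^{-1}\partial_w\ln P_sF,$$
where $\partial_w=\partial/\partial v(w)$. In case II the expectation includes $u$, and the factor $u(x)^j$ is omitted from $\psi_s$.

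Expand the identity $E\mathcal A(\Phi P_sF)=0$. It shows that $-\partial_s[\Phi]_s$ is the weighted average of $\mathcal A\Phi$ with the drift in (3) replaced by $\Delta v+b_s$, where
$$b_s=\theta v-v^2+\gamma(1-qv)-2\sigma\psi_s.$$
In particular,
$$-\partial_sm_s=\Delta m_s+[b_s]_s.\tag{6}$$
By Lemma 1, $[v^n]_s\le C_nm_s$. Hence $m_s/2\le[\sigma]_s\le m_s$.

**Lemma 2.** *Let $\Lambda=C/q$ in case I and $\Lambda=C$ in case II, with $C$ large, and let $T=1/(4\Lambda)$. For $s\le2T$,*
$$[\,|b_s|\,]_s\le\Lambda m_s,\qquad [b_s^2]_s\le\Lambda^2m_s.$$

*Proof.* Mixtures are decreasing, so $\psi_s\ge0$. We first prove a comparison principle. Suppose $\psi_0\le f$ with $f$ bounded and independent of $v$, and put $\varphi_s=e^{as}g_s*f$. We claim that $\psi_s\le\varphi_s$ as long as $a\ge\theta+(\varphi_s-2/q)^+$.

By (4), $P_sF$ is smooth with summable derivatives. The function $\zeta_w=-h^{-1}\partial_wP_sF$ solves $\partial_s\zeta=\mathcal M\zeta$, where
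$$(\mathcal M\zeta)_w=\mathcal A\zeta_w+h^{-1}(1-2qv(w))\,\partial_w\zeta_w+(\Delta\zeta)_w+(\theta-2v(w)-q\gamma)\zeta_w.$$
The added drift points inwards at both ends of $[0,1/q]$. So $\mathcal M$ is a Markov generator for the pair $(w,v)$ plus a bounded potential. For $\chi=\varphi P_sF-\zeta$ we compute
$$\partial_s\chi-\mathcal M\chi+(1-2qv)\varphi\chi=\varphi\,P_sF\,\{a-\theta+q\gamma+2v+(1-2qv)\varphi\}.$$
The braces are affine in $v$ and nonnegative at $v=0$ and $v=1/q$. The Feynman–Kac formula gives $\chi\ge0$, which is the claim.

In case I take $f=8/q\geq q/h$ and $a=\theta^*+16/q$. Then $\psi_s\le16/q$ for $s\le s_0=cq$.

In case II take $f=(1+\eta)Ku\le1.65/q$ and $a=\theta^*$. Then $\psi_s\le Cg_s*Ku$ for $s\le s_0=c$. For any $\Phi\ge0$, the function $E[\Phi\,P_se^{-(1+\eta)\langle Ku,\cdot\rangle}\mid u]$ is a mixture in $u$. Lemma 1 applied to $u$ therefore gives $[\Phi\psi_s^n]_s\le C_n[\Phi]_s$.

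These bounds control all terms of $b_s$ except the constant $\gamma$. They also turn (6) into
$$-\partial_sm\ge\Delta m-Cm/s_0+\gamma EF.$$
Integrating over $[s,s+s_0/2]$ gives $\gamma EF\le Cm_s/s_0$ for $s\le s_0/2$. This controls the remaining term. ∎

### The heat kernel

With $z=2s/h^2$ we have $hg_s(nh)=e^{-z}I_n(z)$. We need the bounds
$$g_s\le\frac{C}{(s+h^2)^{1/2}},\qquad(\nabla g_s)^2\le\frac{C\,\bar g_s}{(s+h^2)^{3/2}},\qquad\Big\langle\frac{(\nabla g_s)^2}{\bar g_s},1\Big\rangle\le\frac C{s+h^2}.\tag{7}$$
They are immediate for $s\le h^2$, and the first is standard. For $s\ge h^2$, the recurrence $I_{n-1}-I_{n+1}=2nI_n/z$ and unimodality give $|\nabla g_s(y)|\le(|y|+h)g_s(y)/s$. Unimodality and the variance $2s$ give $|y|^3g_s(y)\le Cs$, hence $(|y|+h)^2g_s(y)\le C\sqrt s$. The other two bounds follow.

We also need the Li–Yau type inequality
$$s\Delta g_s(nh)\ge\big(\sqrt{z^2+n^2}-z-1\big)\,g_s(nh).\tag{8}$$
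To see it, put $r=\sqrt{z^2+n^2}$. The function $w=zI_n'/I_n>0$ solves $zw'=r^2-w^2$ and starts above $r-1$. At a point of contact we would have $r>1$ and $zw'=2r-1>zr'$, so no first contact is possible. Thus $w\geq r-1$, which is (8).

Combining (8) with $\Delta g_s\ge-2g_s/h^2$ gives $|\Delta g_s|\le\Delta g_s+6g_s/(s+h^2)$.

Define
$$Y=(\Delta g_T+\Lambda Lg_T)*m_T.$$
By (8), the kernel here is at least $\Lambda Lg_T/2$.

**Lemma 3.** *In both cases, pointwise,*
$$\tfrac34m_s\le g_r*m_{s+r}\le\tfrac43m_s\qquad(r,s\le T),\tag{9}$$
$$Y\le\tfrac32\Delta m_0+C\Lambda Lm_0,\qquad g_s*|\Delta m_s|\le CY\quad(s\le T/2),\tag{10}$$
$$g_s^2*m_s\ge cs^{-1/2}(m_0-sY)\qquad(h^2\le s\le T).\tag{11}$$

*Proof.* Inequality (9) follows from (6), Lemma 2 and $e^{\Lambda T}<4/3$. Duhamel's formula and (9) give
$$|\Delta m_s-\Delta g_{T-s}*m_T|\le\Lambda\int_0^{T-s}\Big(\Delta g_r+\frac{6g_r}{r+h^2}\Big)*m_{s+r}\,dr\le\tfrac43\Lambda\big\{(T-s)\Delta g_{T-s}+CLg_{T-s}\big\}*m_T.$$
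The last step uses that the kernel in the integral is nonnegative. Taking $s=0$ yields the first part of (10). Convolving with $g_s$ yields the second.

By (8), the kernel $s\Delta g_s+g_s$ is nonnegative, and for $s\ge h^2$ it is at least $8g_s$ where $|y|\ge10\sqrt s$. By (9), its convolution with $m_s$ is at most $\frac43sY+\frac{16}9m_0$. Hence displacements $|y|<10\sqrt s$ contribute at least $(m_0-sY)/2$ to $g_s*m_s$. On that range $g_s\ge cs^{-1/2}$, which proves (11). ∎

### Quadratic averages

Let $f,f'$ be summable and put $f_s=g_s*f$, $f'_s=g_s*f'$. Differentiating in $s$, the Laplacian terms cancel and we obtain
$$\begin{aligned}[\langle f,v\rangle\langle f',v\rangle]_0={}&[\langle f_\tau,v\rangle\langle f'_\tau,v\rangle]_\tau+2\int_0^\tau\langle f_sf'_s,[\sigma]_s\rangle\,ds\\&+\int_0^\tau[\langle f_s,b_s\rangle\langle f'_s,v\rangle+\langle f_s,v\rangle\langle f'_s,b_s\rangle]_s\,ds.\end{aligned}\tag{12}$$
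We call these the terminal, noise and drift terms. Cauchy–Schwarz, (7), (9) and Lemma 2 give, for $a=v$ or $a=b_s/\Lambda$ and $s\le T$,
$$[(g_s*a)^2]_s\le Cm_0,\qquad[(\nabla g_s*a)^2]_s\le C\bar m_0/s.\tag{13}$$

## 4. Analysis of the auxiliary critical values

We now change the lattice spacing and the noise simultaneously.

**Proposition 4.** *Let $\Theta_i=\Theta(h_i,q_i)$, with $2/3\le q_1/q_2\le3/2$ and $q=q_2$ small. Then $\Theta_1\ge\Theta_2-Cq$. If also $q_1\le3q_2/4$, then*
$$\Theta_1\ge\min\{\theta^*,\ \Theta_2+cqL^{-5/4}\}.$$

*Proof.* Let $u=u_t$ solve (3) with parameters $(h_1,q_1,\theta_1)$ and $\gamma=0$, starting from $u_0=1_{\{0\}}$. Let $v$ be independent and stationary, with parameters $(h_2,q_2,\theta_2,\gamma)$. Write $h=h_2$.

*The coupling function.* Put $\ell=q^{4/3}$ and, on the real line,
$$k_0(y)=\frac1{\pi\ell\cosh(y/\ell)},\qquad\omega_i(y)=\frac{(1-|y|/h_i)^+}{h_i},\qquad k=k_0*\omega_1*\omega_2.$$
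Define $Ku(w)=h_1\sum_xk(x-w)u(x)$ and $Kv(x)=h_2\sum_wk(x-w)v(w)$. Both are averages of total weight one, and $k\asymp\ell^{-1}e^{-|y|/\ell}$. The Poincaré inequality for the two-sided geometric law therefore gives
$$\operatorname{Var}f:=K(f^2)-(Kf)^2\le C\ell^2K\big((\nabla f)^2\big).\tag{14}$$

Let $Q=\exp(-(1+\eta)\langle Ku,v\rangle)$ and $\Psi(t)=EQ$. Set
$$a_{jn}=E\big[\langle u^j,K(v^n)\rangle\,Q\big].$$
By Lemma 1, $a_{12},a_{21},a_{22}\le Ca_{11}$.

For a function $f$ of either field, with the parameters of that field,
$$\mathcal Ae^{-\langle f,v\rangle}=\big\{-\langle f,\Delta v+\theta v-v^2+\gamma(1-qv)\rangle+\langle f^2,\sigma\rangle\big\}e^{-\langle f,v\rangle}.$$
Stationarity gives $E\mathcal A_vQ=0$, so $\Psi'=E(\mathcal A_u-\mathcal A_v)Q$. We drop the nonnegative $\gamma$ term and use $(Ku)^2\le K(u^2)$ and $(Kv)^2=K(v^2)-\operatorname{Var}v$. The result is
$$\frac{\Psi'}{1+\eta}\ge(\theta_2-\theta_1)a_{11}+\eta(a_{12}-a_{21})+(1+\eta)(q_2-q_1)a_{22}+R_1-(1+\eta)R_2,\tag{15}$$
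where
$$R_1=E[\langle u,(\Delta_{h_2}-\Delta_{h_1})Kv\rangle Q],\qquad R_2=E[\langle u,\operatorname{Var}v\rangle Q].$$

We apply section 3 to the weights $u(x)^jQ$, taking $j=1$ unless stated otherwise. For a quantity $f^x(w)$ built from such a weight, write $\Sigma f=h_1h_2\sum_{x,w}k(x-w)f^x(w)$. Thus $\Sigma m_0=a_{11}$.

*The change of Laplacian.* The identity $E\mathcal A_vQ=0$ also gives $\Sigma\Delta m_0\le a_{12}+(1+\eta)a_{21}\le Ca_{11}$. By (10),
$$\Sigma|\Delta m_0|\le C\,\Sigma Y\le CLa_{11}.\tag{16}$$
Since $\Delta_{h_i}f=(\omega_i*f)''$, we have $(\Delta_{h_2}-\Delta_{h_1})k=\Delta_{h_2}r$ with $r=(\omega_2-\omega_1)*k_0*\omega_1$. The $\omega_i$ are symmetric probability densities, so Taylor's formula gives $|r|\le Ch^2\ell^{-2}k$. Summation by parts and (16) yield
$$|R_1|\le Ch^2\ell^{-2}La_{11}\le Cq^{4/3}La_{11}.$$

*The local variance.* Apply (12), with $\tau=\ell$, to the quadratic form $\operatorname{Var}v(x)$. By (13) and (14), the terminal term is at most $C\ell^2\tau^{-1}Km_0(x)$. By Cauchy–Schwarz and (13), the drift term is at most $C\tau Km_0(x)$. By (7), (9) and (14), the noise term is at most
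$$C\,Km_0(x)\int_0^\tau\min\{s^{-1/2},\ell^2s^{-3/2}\}\,ds\le C\ell\,Km_0(x).$$
Summing over $x$ gives $R_2\le Cq^{4/3}a_{11}$.

Taking $\eta=0$ in (15), we conclude that $\Psi'\ge0$ whenever $\theta_1\le\theta_2-Cq$.

*The strict gain.* Suppose now that $q_1\le3q_2/4$. Apply (12) to $v(w)^2$. The terminal term is nonnegative and the drift term is at least $-C\tau m_0$. For the noise term, use (11) on $[\tau/2,\tau]$. For $2h^2\le\tau\le c$ and either value of $j$, this gives
$$[v^2]_0\ge c\sqrt\tau\,m_0-C\tau^{3/2}Y.$$
By Lemma 1, $m_T$ for $j=2$ is at most $C$ times $m_T$ for $j=1$, and so the same holds for $Y$. Hence (16) gives
$$a_{j2}\ge c_1\sqrt\tau\,a_{j1}-C\tau^{3/2}La_{11},\qquad j=1,2.\tag{17}$$
With $j=1$ and $\tau$ a small multiple of $1/L$, we get $a_{12}\ge cL^{-1/2}a_{11}$.

Next use (17) with $j=2$ and $\tau=\delta L^{-3/2}$, and choose $\eta=c_1q\sqrt\tau/4$. Since $q_2-q_1\ge q/4$, the terms in $a_{21}$ cancel:
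$$\eta(a_{12}-a_{21})+\tfrac q4a_{22}\ge q\sqrt\tau\,(cL^{-1/2}-C\tau L)\,a_{11}\ge c'qL^{-5/4}a_{11},$$
once $\delta$ is a small enough constant. This dominates $R_1$ and $R_2$. So $\Psi'\ge0$ whenever $\theta_1\le\theta_2+cqL^{-5/4}$.

*Passing to extinction.* Suppose that $\Psi'\ge0$ for all $t$ and $\gamma$, and that model 2 dies out. Then $\Psi(0)\to1$ as $\gamma\to0$.

If model 1 survived, Poissonization would give a number $p_0>0$ with $\liminf_tP(\langle u_t,1\rangle>M)\ge p_0$ for every $M$. By (5) and the boundedness of $u$, $E[Q\mid u]\to0$ as $\langle u,1\rangle\to\infty$. Hence $\Psi(0)\le\lim_t\Psi(t)\le1-p_0$ for every $\gamma>0$, a contradiction. So model 1 dies out, and both assertions follow. ∎

Apply the first assertion in both directions along the sequences $q_n=(3/4)^nq$ with $h_n/q_n^2$ fixed. The increments of $\Theta$ are $O(q_n)$, and any two such sequences can be compared at nearby values of $q$. Therefore they have a common limit $A$, and
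$$|\Theta(h,q)-A|\le Cq.\tag{18}$$
If $A<\theta^*$, the second assertion shows that $\Theta$ increases along each sequence when $q$ is small. It then gives
$$\Theta(h,q)\le A-cqL^{-5/4}.\tag{19}$$

## 5. Comparison with the contact process

Neighbouring particles of the CP probe the gradient of $v$ across a single bond. We need its mean square with a relative error smaller than the gain in (19).

**Lemma 5.** *In case I, pointwise,*
$$h^2\big|[v\Delta v]_0\big|\le Cq^{3/2}\hat m_0,\tag{20}$$
$$-Cq^{4/3}\bar m_0-Ch^2\bar Y\;\le\;h[(\nabla v)^2]_0-\tfrac12[\bar\sigma]_0\;\le\;Cq\,\bar m_0+Ch^2\bar Y.\tag{21}$$

*Proof.* Here $\Lambda\asymp1/q$ and $T\asymp q$. Apply (12), with $\tau=T$, to $v(x)\nabla v(x)$ and to $v(x)\nabla v(x-h)$. By (7) and (13), the terminal, noise and drift terms are at most $C\hat m_0$ times $T^{-1/2}$, $L$ and $\Lambda T^{1/2}$ respectively. Each factor is $O(q^{-1/2})$. Subtracting the two averages and multiplying by $h$ gives (20).

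For (21), fix $\tau\le T$ and put $\mu_s=[\sigma]_s$. Define
$$e(s)=h[(\nabla g_s*v)^2]_s,\qquad y(s)^2=h[(\nabla g_s*b_s)^2]_s,\qquad N(s)=2h\int_s^\tau(\nabla g_r)^2*\mu_r\,dr.$$
By (7), (9) and (13),
$$e(s)\le Ch\bar m_0/s,\qquad y(s)^2\le C\bar m_0/s,\qquad N(s)\le Ch(s+h^2)^{-1/2}\bar m_0.$$
Identity (12) gives $|e(s)-e(\tau)-N(s)|\le2\int_s^\tau\sqrt e\,y$. Since $N$ is nonincreasing, it follows that $\sqrt{e(s)}\le\sqrt{e(\tau)+N(s)}+\int_s^\tau y$. Substitute this back, and write $J=\int_0^\tau y$. Using $2J\sqrt{e(\tau)}\le e(\tau)+J^2$, we find
$$-\mathcal E\le e(0)-N(0)\le2e(\tau)+\mathcal E,\qquad\mathcal E=2J^2+2\int_0^\tau\sqrt N\,y\le C(\tau+q\tau^{1/4})\,\bar m_0.\tag{22}$$

In particular $e(0)\le C\bar m_0$. The same argument on the interval $[s,s+T]$ gives
$$h[(\nabla v)^2]_s\le C\bar m_s\qquad(s\le T).\tag{23}$$

It remains to evaluate $N=N(0)$, as a function of the site $x$, for $q^{4/3}\le\tau\le T/2$. We have
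$$(\partial_s+\Delta)[v^2]_s(w)=\big[(\nabla v(w))^2+(\nabla v(w-h))^2-2\sigma(w)/h-2v(w)b_s(w)\big]_s.$$
Since $\mu=m-q[v^2]$, equations (6) and (23) imply $|(\partial_s+\Delta)\mu_s|\le C\Lambda\hat m_s$.

Now differentiate $h\,g_s^2*\mu_s$, which equals $\mu_0$ at $s=0$, using
$$(\partial_s-\Delta)g_s^2(y)=-(\nabla g_s(y))^2-(\nabla g_s(y-h))^2.$$
The terminal and source terms are bounded by (7) and (9), and we obtain
$$\tfrac12\big(N(x)+N(x-h)\big)=\mu_0(x)+O\big(h\tau^{-1/2}+h\Lambda\tau^{1/2}\big)\hat m_0(x)=\mu_0(x)+O(q^{4/3})\,\hat m_0(x).$$
Averaging this identity over $x$ and $x+h$ turns its left side into $N+h^2\Delta N/4$.

By Cauchy–Schwarz and (23), $h|\nabla[v^2]_s|\le Cq\bar m_s$. Hence $h^2|\Delta\mu_s|\le h^2|\Delta m_s|+Cq^2\hat m_s$. Inserting this in the definition of $N$, and using (7), (9) and (10), gives
$$h^2|\Delta N(x)|\le Ch^2\bar Y(x)+Cq^2\big(\hat m_0(x)+\hat m_0(x+h)\big).$$
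Also $\hat m_0\le3m_0+Ch^2Y$ by (10). Altogether,
$$|N-\tfrac12\bar\mu_0|\le Cq^{4/3}\bar m_0+Ch^2\bar Y.$$
Taking $\tau=q^{4/3}$ in (22) gives the lower bound in (21). Taking $\tau=T/2$ gives the upper bound. ∎

### The generator identity

For a number $\rho$ close to 1, set
$$\varepsilon=\Big(\frac{\rho^2}{D+1/2}\Big)^{1/3},\qquad q=2\varepsilon,\qquad h=\frac{\varepsilon^2}{\rho}.$$
Place the CP on $h\mathbb Z$, and let $\mathcal L$ be its generator acting on the occupied set $S$. Write $p=\varepsilon v\in[0,1/2]$, and let
$$G_S=\prod_{x\in S}(1-p_x),\qquad Z(S)=EG_S.$$

If we ignore exclusion, a particle at $x$ contributes to $\mathcal LG_S$ the term
$$-G_{S\setminus x}\big\{(D+\tfrac12)h^2\Delta p_x+(1-\alpha)p_x-p_x^2-\tfrac12h^2p_x\Delta p_x\big\}.$$
Removing the forbidden moves adds, for each neighbouring pair $\{x,y\}\subset S$, the factor $G_{S\setminus\{x,y\}}$ times
$$\tfrac12(p_x+p_y)(1-p_x)(1-p_y)-D(p_x-p_y)^2.$$
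This last expression equals
$$\tfrac12\big\{p_x(1-2p_x)+p_y(1-2p_y)\big\}-(D-\tfrac12)(p_x-p_y)^2+\tfrac12p_xp_y(p_x+p_y).$$
The combination $p(1-2p)=\varepsilon\sigma$ is the reason for the choice $q=2\varepsilon$.

We have $(D+\frac12)h^2=\varepsilon$ and $E\mathcal AG_S=0$. Subtracting $\varepsilon\mathcal AG_S$ and averaging gives the exact identity
$$\begin{aligned}\mathcal LZ(S)={}&\varepsilon^2\sum_{x\in S}E\,G_{S\setminus x}\Big\{\Big(\theta-\frac{1-\alpha}\varepsilon\Big)v+\frac{h^2}2v\Delta v+\gamma(1-qv)\Big\}(x)\\&+\varepsilon\sum_{\substack{x,y\in S\\y=x+h}}E\,G_{S\setminus\{x,y\}}\Big\{\tfrac12\bar\sigma(x)-\rho'h(\nabla v(x))^2+\frac{\varepsilon^2}2v_xv_y(v_x+v_y)\Big\},\end{aligned}\tag{24}$$
where $\rho'=\rho(D-\frac12)/(D+\frac12)$.

Let $m^x$ and $Y^x$ refer to the weight $G_{S\setminus x}$, and put $M=\sum_{x\in S}m_0^x(x)$. The identity $E\mathcal AG_S=0$ and Lemma 1 give $\sum_{x\in S}\Delta m_0^x(x)\le CM$. Consequently, using (10),
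$$\sum_{x\in S}\hat m_0^x(x)\le CM,\qquad\sum_{x\in S}Y^x(x)\le Cq^{-1}LM.\tag{25}$$

By (20), the terms $v\Delta v$ contribute $O(\varepsilon^2q^{3/2}M)$ to (24). The terms in $\gamma$ contribute between $0$ and $\gamma\varepsilon^2|S|Z(S)$.

In the average for each pair, the cubic term is $O(q^2\bar m_0)$ by Lemma 1, and $\frac12[\bar\sigma]_0\ge\bar m_0/4$. For a large constant $C_1$ take
$$\rho_-=1-C_1D^{-1/3},\qquad\rho_+=1+C_1D^{-4/9}.$$
By (21), the average for each pair is at least $-Ch^2\bar Y$ if $\rho=\rho_-$, and at most $Ch^2\bar Y$ if $\rho=\rho_+$.

The weight $G_{S\setminus\{x,y\}}$ is at most twice each of $G_{S\setminus x}$ and $G_{S\setminus y}$. So (25) bounds the sum of these errors in (24) by $C\varepsilon^2q^2LM$. We have proved that, for every finite $S$ and every $\gamma\in(0,1]$,
$$\mathcal LZ\ge0\qquad\text{if }\rho=\rho_-\text{ and }\theta\ge(1-\alpha)/\varepsilon+Cq^{3/2},\tag{26}$$
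$$\mathcal LZ\le\gamma\varepsilon^2|S|Z\qquad\text{if }\rho=\rho_+\text{ and }\theta\le(1-\alpha)/\varepsilon-Cq^{3/2}.\tag{27}$$

### Proof of the theorem

Let $\varepsilon_\pm$ and $\Theta_\pm$ correspond to $\rho_\pm$, and let $S_t$ be the CP started from one particle.

Under (26), $Z(S_t)$ is a bounded submartingale, and by (5) it tends to zero on survival. The extinction probability of the CP is therefore at least $Z(\{0\})=1-\varepsilon Ev(0)$. If the auxiliary model dies out, this tends to 1 as $\gamma\to0$. Thus
$$1-\alpha_c\ge\varepsilon_-\big(\Theta_--CD^{-1/2}\big).$$
Since $\varepsilon_-=D^{-1/3}(1+O(D^{-1/3}))$, (18) gives the upper bound in (2). Comparison with (1) shows that $A\le C_0<\theta^*$, so (19) applies.

Under (27), $Z(S_t)\exp(-\gamma\varepsilon^2\int_0^t|S_r|dr)$ is a supermartingale. If the CP dies out, then
$$Z(\{0\})\ge E\exp\Big(-\gamma\varepsilon^2\int_0^\infty|S_r|\,dr\Big)\longrightarrow1\qquad(\gamma\to0),$$
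so the auxiliary model dies out too. By (1), the values of $\theta$ needed here lie in $[0,\theta^*]$. Hence
$$1-\alpha_c\le\varepsilon_+\big(\Theta_++CD^{-1/2}\big).$$
Now $\varepsilon_+=D^{-1/3}(1+O(D^{-4/9}))$, and (19) gives
$$D^{1/3}(1-\alpha_c)\le A-cD^{-1/3}(\ln D)^{-5/4}+CD^{-4/9}.$$
The last term is negligible against the second, which proves the lower bound in (2). Finally, $A\ge c_0>0$ by (1). ∎

## 6. Conclusion

Near the multicritical point the critical line satisfies
$$1-\alpha_c=A(1-D_{\rm eff})^{1/3}-(1-D_{\rm eff})^{2/3+o(1)}.$$
The relative correction decays only as $D^{-1/3+o(1)}$, and its sign raises the apparent crossover exponent above 3. This is the direction in which the estimates of [4, 5] depart from the true value. Our constants are not explicit, so we make no quantitative claim about the range of $D$ used in those works.

The sign refers to the variables of [5], in which the creation rate is the unit of time. In Konno's variables, the theorem gives $\lambda_c(N)=1+AN^{-1/3}+O(N^{-2/3})$.

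The amplitude $A$ is characterized here by (18). Formally, it is the critical parameter of the equation $\partial_tv=\partial_x^2v+\theta v-v^2+\sqrt{2v}\,\dot W$, studied in another normalization by Mueller and Tribe [16]. We have not used or proved this identification.

The logarithm in (2) comes from (10), and we expect that it can be removed. Whether the coefficient of $D^{-2/3}$ converges remains open.

## References

[1] J. Marro and R. Dickman, *Nonequilibrium Phase Transitions in Lattice Models* (Cambridge University Press, 1999).

[2] T. E. Harris, Ann. Probab. **2**, 969 (1974).

[3] I. Jensen and R. Dickman, J. Phys. A **26**, L151 (1993).

[4] C. E. Fiore and M. J. de Oliveira, Phys. Rev. E **70**, 046131 (2004).

[5] W. G. Dantas, M. J. de Oliveira and J. F. Stilck, arXiv:0705.0317; J. Stat. Mech. P08009 (2007).

[6] N. Konno, J. Theor. Probab. **8**, 833 (1995).

[7] A. Messer and H. Hinrichsen, arXiv:0802.2789 (2008).

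[8] R. Berezin and L. Mytnik, J. Theor. Probab. **27**, 1045 (2014).

[9] A. Levit and D. Valesin, arXiv:1509.04143 (2015).

[10] T. Shiga and K. Uchiyama, Probab. Theory Relat. Fields **73**, 87 (1986).

[11] S. R. Athreya and J. M. Swart, Probab. Theory Relat. Fields **131**, 376 (2005), Theorem 1.

[12] J. van den Berg and H. Kesten, J. Appl. Probab. **22**, 556 (1985).

[13] P. Li and S.-T. Yau, Acta Math. **156**, 153 (1986); for graphs, F. Bauer, P. Horn, Y. Lin, G. Lippner, D. Mangoubi and S.-T. Yau, J. Differential Geom. **99**, 359 (2015).

[14] D. Bakry and M. Émery, Séminaire de Probabilités XIX, Lecture Notes in Math. **1123**, 177 (1985).

[15] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[16] C. Mueller and R. Tribe, Probab. Theory Relat. Fields **100**, 131 (1994).
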